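\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Sa}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\len}{length}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Convergence of yield surfaces in viscosity regularization of Bingham flows\footnotetext{2020 Mathematics Subject Classification: 76A05, 35R35, 35B25, 35B51.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flows of Bingham fluids are often computed by replacing the rigid zones with a very viscous fluid, and the yield surface is then read off as the contour on which the stress equals the yield stress. The velocities converge as the regularization parameter $\eps$ vanishes, but it has remained open whether the stresses and these contours do. For steady creeping flows in any dimension, we prove that the stresses of the Papanastasiou, Bercovier--Engelman and bi-viscosity models converge strongly, and we identify the limit. For flows along ducts of arbitrary cross section, we characterize the regularizations whose contours converge in Hausdorff distance, away from the walls, for all nondegenerate flows. The Bercovier--Engelman model is one of them. The Papanastasiou model is not: it can create a yield surface that persists as $\eps\to0$ in a fluid which is at rest well below the critical load. This cannot happen in a plug surrounded by yielded fluid, and raising the contour level by $\eta_\eps\to0$ restores convergence for all nondegenerate flows exactly when $\eps^{-2/3}\eta_\eps\to\infty$.
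\end{abstract}

\section{Introduction}
A Bingham fluid moves rigidly where its stress is below a threshold. In units in which this yield stress and the viscosity equal one, the stress $\sigma$ and the strain rate $p$ are related by
\begin{equation}\label{eq:bingham}
\sigma=p+z,\qquad |z|\le1,\qquad z\cdot p=|p|.
\end{equation}
We study the practice of replacing this law with
\begin{equation}\label{eq:reg}
\sigma_\eps=p_\eps+z_\eps,\qquad z_\eps=\phi\Big(\frac{|p_\eps|}{\eps}\Big)\frac{p_\eps}{|p_\eps|},
\end{equation}
which is known as \emph{viscosity regularization}. The usual choices are $\phi(t)=1-e^{-t}$ (Papanastasiou \cite{Pap}), $\phi(t)=t/\sqrt{1+t^2}$ (Bercovier and Engelman \cite{BE}), $\phi(t)=t/(1+t)$ (Allouche, Frigaard and Sona \cite{AFS}) and $\phi(t)=\min(t,1)$ (the bi-viscosity model \cite{OT}). The regularized material is a fluid everywhere, so the yield surface, which separates the rigid zones from the yielded ones, is approximated by the contour $\{|\sigma_\eps|=1\}$.

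Convergence of the velocities is classical \cite{GLT}. It says little about this contour, because \eqref{eq:bingham} does not determine the stress in the rigid zones. Frigaard and Nouar \cite{FN} drew attention to this gap, which is also discussed in \cite{PFM,BFO,SW}. For the Papanastasiou model, Syrakos, Georgiou and Alexandrou \cite[Sec.~4.2]{SGA} consider it reasonable to expect convergence of the yield surfaces, and note that there is no proof. The evidence comes from particular geometries \cite{BAE,CFFV}. The closest general result we know is that of Chen and Li \cite[Cor.~3.9]{CL}. They show for duct flows and the Bercovier--Engelman model that $\{|p_\eps|\le b_\eps\}$ converges in measure to the rigid zone if $\sqrt\eps\ll b_\eps\ll1$. The contour $\{|\sigma_\eps|=1\}$ corresponds to $b_\eps=O(\sqrt\eps)$, and is not covered.

We begin with steady creeping flows in any dimension. Theorem \ref{thm:stress} shows that the stresses converge strongly to an exact stress selected by $\phi$. It also shows that the computed rigid zones converge in measure, provided that $\phi<1$ and that some exact stress is below yield almost everywhere in the rigid zone.

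Convergence in measure does not exclude spurious yield surfaces, and our main result concerns the Hausdorff distance. We consider unidirectional flow along a duct of arbitrary cross section \cite{MM}, and the contours $\{|\sigma_\eps|=1+\eta_\eps\}$ with $0\le\eta_\eps\to0$. Theorem \ref{thm:main} states that they converge to the yield surface for every nondegenerate flow if and only if
\begin{equation}\label{eq:criterion}
\int_0^\infty\sqrt{1-\phi(t)}\dd t=\infty\qquad\text{or}\qquad\lim_{\eps\to0}\frac{\eta_\eps}{\eps^{2/3}}=\infty.
\end{equation}
With $\eta_\eps=0$, the expected convergence therefore holds for the models of \cite{BE,AFS} and is false for the Papanastasiou model. The counterexample is a duct with analytic boundary, and it works for an interval of pressure gradients (Theorem \ref{thm:counter}). In the same duct the bi-viscosity model fails even in measure (Corollary \ref{cor:bi}). On the other hand, the Papanastasiou model is reliable in plugs surrounded by yielded fluid (Theorem \ref{thm:plug}).

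In a rigid zone, the velocity divided by $\eps$ solves a viscous approximation of a variational problem with linear growth. For such problems the decay $\phi'(t)\sim t^{-3}$ of the minimal surface equation is a known threshold for $W^{1,1}$ regularity \cite{Bil}, recently shown to be sharp by Gmeineder \cite{Gme}. No such condition is needed for Neumann problems on simply connected domains \cite{BBG}. Our results parallel these facts, but we need pointwise bounds uniform in $\eps$, and we must decide on which side of the yield stress a thin layer lies. We locate the level sets by rescaling and comparison with barriers, as Iglesias and Mercier \cite{IM} do for fractional Laplacian regularization. Our barriers are related to those used by Serrin \cite{Ser} to prove nonsolvability of Dirichlet problems.

The Hausdorff results are limited to duct flows and say nothing about layers collapsing onto the walls. Since duct flows solve the three-dimensional equations, the counterexample rules out a general convergence theorem for the Papanastasiou model. We do not know whether \eqref{eq:criterion} is sufficient for flows that are not unidirectional.

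\subsection{Notation and assumptions}
Throughout, $\eps\in(0,1]$ and $\phi:[0,\infty)\to[0,1]$ is concave and Lipschitz, with
\[\phi(0)=0,\qquad\Lambda:=\sup_{t>0}\,t\big(1-\phi(t)\big)<\infty.\]
This covers the four models above. The inverse $\phi^{-1}$ is defined on $[0,1)$, and $\phi'$ denotes the right derivative. By concavity,
\begin{equation}\label{eq:concave}
t\phi'(t)\le\phi(t),\qquad t\phi'(t)\le2\big(1-\phi(t/2)\big).
\end{equation}
We set $a(t):=\eps t+\phi(t)$ and $\A(q):=a(|q|)q/|q|$, with $\A(0)=0$, so that \eqref{eq:reg} reads $\sigma_\eps=\A(p_\eps/\eps)$. We write $F^\circ$ for the interior of a set, $|F|$ for its measure, $x^\perp=(-x_2,x_1)$, and
\[d_H(F_1,F_2):=\inf\big\{r>0: F_1\subset F_2+B(0,r),\ F_2\subset F_1+B(0,r)\big\}.\]

\section{Regularized flows from a variational perspective}
Let $\Omega\subset\R^d$ be open and bounded, $\mathbb E$ a Euclidean space, $V$ a closed subspace of $L^2(\Omega;\mathbb E)$ and $p_0,\sigma_0\in L^2(\Omega;\mathbb E)$. A \emph{flow} is a pair
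\[(p,\sigma)\in(p_0+V)\times(\sigma_0+V^\perp).\]
For creeping flow with prescribed boundary velocity, $V$ consists of the symmetric gradients of divergence-free fields in $H^1_0$, while $p_0$ accounts for the boundary data and $\sigma_0$ for the body force.

Flows satisfying \eqref{eq:bingham} are the solutions of the optimality condition for
\[\min_{p\in p_0+V}\int_\Omega\tfrac12|p|^2+|p|-\sigma_0\cdot p.\]
Hence $p$ is unique, and the corresponding stresses form a nonempty closed convex set $\Sa$. We call them \emph{admissible}. They all agree on the yielded zone $Y:=\{p\ne0\}$, and satisfy $|\sigma|\le1$ on the rigid zone $R:=\Omega\setminus Y$. Replacing $|p|$ by $\eps\Phi(|p|/\eps)$, where $\Phi(t)=\int_0^t\phi$, gives a unique flow $(p_\eps,\sigma_\eps)$ satisfying \eqref{eq:reg}. We put $q_\eps:=p_\eps/\eps$.

\begin{lemma}[Energy estimate]\label{lem:energy}
For every $\sigma=p+z\in\Sa$,
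\begin{gather}
\frac1\eps\int_\Omega|p_\eps-p|^2+\int_\Omega(1-|z|)|q_\eps|\le\Lambda|\Omega|,\label{eq:energy}\\
\limsup_{\eps\to0}\int_R(z_\eps-z)\cdot q_\eps\le0.\label{eq:limsup}
\end{gather}
Moreover, every weak $L^2$ limit point of $\sigma_\eps$ as $\eps\to0$ is admissible.
\end{lemma}
\begin{proof}
Since $\sigma_\eps-\sigma$ is orthogonal to $p_\eps-p$,
\begin{equation}\label{eq:orth}
\int_\Omega|p_\eps-p|^2+\int_\Omega(z_\eps-z)\cdot(p_\eps-p)=0.
\end{equation}
Let $t=|q_\eps|$ and $\omega_\eps=(1-|p|/|p_\eps|)^+$, with $\omega_\eps=0$ where $p_\eps=0$. Then
\[\frac1\eps(z_\eps-z)\cdot(p_\eps-p)\ge\big(\phi(t)-|z|\big)t+\big(1-\phi(t)\big)\frac{|p|}\eps\ge(1-|z|)t-\Lambda\omega_\eps,\]
which gives \eqref{eq:energy}. In particular $p_\eps\to p$, so on $Y$ we have $\omega_\eps\to0$ and $z_\eps\to p/|p|$ in measure. The second convergence and $|z_\eps|\le1$ give the last claim. Using the pointwise inequality only on $Y$ in \eqref{eq:orth} bounds the integral in \eqref{eq:limsup} by $\Lambda\int_Y\omega_\eps$, which tends to zero.
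\end{proof}

\subsection{Convergence of stresses, and of rigid zones in measure}
The convex conjugate of $\Phi(|\cdot|)$ is, for $|\zeta|\le1$,
\[\Psi(\zeta):=\int_0^{|\zeta|}\phi^{-1}(s)\dd s\le\int_0^\infty\big(1-\phi(t)\big)\dd t.\]
It is strictly convex where it is finite, and it is bounded for the Papanastasiou, Bercovier--Engelman and bi-viscosity models. Part (i) below is a selection principle of the kind studied in \cite{Att}, and the passage to strong convergence follows an idea of \cite{Vis}.

\begin{theorem}\label{thm:stress}
\emph{(i)} Assume that $\int_R\Psi(\sigma)<\infty$ for some $\sigma\in\Sa$, as is the case if $\Psi$ is bounded. Then $\int_R\Psi(\sigma)$ has a unique minimizer $\sigma^*$ in $\Sa$, and $\sigma_\eps\to\sigma^*$ strongly in $L^2(\Omega)$.

\emph{(ii)} Assume that $\phi<1$ everywhere and that some $\sigma\in\Sa$ has $|\sigma|<1$ a.e.\ in $R$. Then $\big|\{|\sigma_\eps|\le1\}\,\triangle\,R\big|\to0$.
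\end{theorem}
\begin{proof}
(i) The minimizer exists by the direct method and is unique by strict convexity. Since $q_\eps\in\partial\Psi(z_\eps)$, we have $\Psi(z_\eps)\le\Psi(\sigma^*)+q_\eps\cdot(z_\eps-\sigma^*)$ on $R$. So \eqref{eq:limsup} gives $\limsup\int_R\Psi(z_\eps)\le\int_R\Psi(\sigma^*)$. By Lemma \ref{lem:energy} and weak lower semicontinuity, $\sigma_\eps\rightharpoonup\sigma^*$. Applying lower semicontinuity once more,
\[\int_RJ(z_\eps,\sigma^*)\to0,\quad\text{where }J(\zeta,\xi):=\tfrac12\Psi(\zeta)+\tfrac12\Psi(\xi)-\Psi\big(\tfrac{\zeta+\xi}2\big)\ge0.\]
If $\Psi(\xi)<\infty$ and $\delta>0$, then $J(\cdot,\xi)$ is positive and lower semicontinuous on the compact set $\{|\zeta|\le1,\ |\zeta-\xi|\ge\delta\}$. Hence every sequence $\eps\to0$ has a subsequence along which $z_\eps\to\sigma^*$ a.e.\ in $R$. Together with the convergence on $Y$ and $|z_\eps|\le1$, this proves the claim.

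(ii) Define $t_\eps$ by $a(t_\eps)=1$. Then $\eps t_\eps^2\le\Lambda$, and $t_\eps\to\infty$ because $\phi<1$. Where $|\sigma_\eps|\le1$ we have $|p_\eps|\le\eps t_\eps\le\sqrt{\Lambda\eps}$, so $|Y\cap\{|\sigma_\eps|\le1\}|\to0$. Where $|\sigma_\eps|>1$ we have $|q_\eps|>t_\eps$, so \eqref{eq:energy} gives
\[\int_{R\cap\{|\sigma_\eps|>1\}}(1-|\sigma|)\le\frac{\Lambda|\Omega|}{t_\eps}\to0.\]
As $1-|\sigma|>0$ a.e.\ in $R$, the measure of the domain of integration tends to zero.
\end{proof}

\section{Interior estimates for duct flows}
From now on $\Omega\subset\R^2$ is the cross section of a duct, the constant $f\ge0$ is the pressure gradient, and $u_0\in H^1(\Omega)$ gives the axial velocity of the walls. A \emph{duct flow} corresponds to $V=\nabla H^1_0(\Omega)$, $p_0=\nabla u_0$ and $\sigma_0=-fx/2$. Thus $p=\nabla u$ and $p_\eps=\nabla u_\eps$ with $u,u_\eps\in u_0+H^1_0(\Omega)$, and all stresses have divergence $-f$. We work with the rescaled velocity
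\[v:=u_\eps/\eps,\qquad t:=|\nabla v|,\]
leaving the dependence on $\eps$ implicit. It satisfies
\begin{equation}\label{eq:pde}
\dv\A(\nabla v)=-f,\qquad|\sigma_\eps|=a(t).
\end{equation}

\subsection{Comparison principle and gradient bounds}
The map $\A$ is Lipschitz and strongly monotone. Let $O$ be open and bounded, and let $\psi_1,\psi_2\in H^1_{\rm loc}(O)\cap C(\overline O)$ satisfy $\dv\A(\nabla\psi_1)\ge\dv\A(\nabla\psi_2)$ in $O$ and $\psi_1\le\psi_2$ on $\partial O$. Testing with $(\psi_1-\psi_2-c)^+$ for $c>0$ shows that $\psi_1\le\psi_2$ in $O$. We refer to this as \emph{comparison}.

By difference quotients $v\in H^2_{\rm loc}(\Omega)$, and for every direction $e$
\[\partial_e\sigma_\eps=\M\nabla\partial_ev,\qquad\dv(\M\nabla\partial_ev)=0.\]
Here $\M$ is symmetric, with eigenvalues $a'(t)$ along $\nabla v$ and $a(t)/t$ across it, and $\M=a'(0)\mathrm{Id}$ where $t=0$. The countably many corners of $a$ do not affect the chain rule, since $\nabla t=0$ a.e.\ on each level set of $t$. We have
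\[\eps\le a'(t)\le a(t)/t\le a'(0),\]
so $\partial_ev$ is continuous and obeys the maximum principle \cite[Thms.~8.1 and 8.22]{GT}. Consequently
\begin{equation}\label{eq:hull}
\nabla v(\overline B)\subset\operatorname{conv}\nabla v(\partial B)\quad\text{for every disc }B\Subset\Omega.
\end{equation}
The first part of the next lemma is a Caccioppoli inequality familiar from plasticity \cite{FS}.

\begin{lemma}[Gradient bound]\label{lem:grad}
Let $B_r\subset B_{2r}\subset B_{3r}\Subset\Omega$ be concentric discs and $E:=\int_{B_{3r}}(t+\eps t^2)$. Then
\begin{equation}\label{eq:cacc}
\int_{B_{2r}}a'(t)|D^2v|^2\le\frac{4E}{r^2},\qquad\int_{B_{2r}}|\nabla\sigma_\eps|^2\le\frac{4a'(0)E}{r^2}.
\end{equation}
Moreover,
\[\max_{\overline B_r}I_\eps(t)\le\frac{3E}{r^2},\quad\text{where }I_\eps(t):=\int_0^t\sqrt{s\,a'(s)}\dd s.\]
\end{lemma}
\begin{proof}
Take a cutoff $\xi$ between $B_{2r}$ and $B_{3r}$ with $|\nabla\xi|\le1/r$. Testing with $\xi^2\partial_iv$ gives
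\[\sum_i\int\xi^2\M\nabla\partial_iv\cdot\nabla\partial_iv\le4\int t^2\M\nabla\xi\cdot\nabla\xi\le\frac4{r^2}\int_{B_{3r}}t\,a(t)\le\frac{4E}{r^2},\]
and \eqref{eq:cacc} follows. By the Cauchy--Schwarz inequality, $\int_{B_{2r}}|\nabla I_\eps(t)|\le2E/r$. By \eqref{eq:concave}, $I_\eps(t)\le t+\eps t^2$. For a.e.\ $s\in(r,2r)$, \eqref{eq:hull} implies
\[\max_{\overline B_r}I_\eps(t)\le\max_{\partial B_s}I_\eps(t)\le\frac1{2\pi r}\int_{\partial B_s}I_\eps(t)+\int_{\partial B_s}|\nabla I_\eps(t)|,\]
and we conclude by integrating in $s$.
\end{proof}

Let $U$ be the set of points of $\Omega$ having a neighbourhood $B$ such that $\|\sigma\|_{L^\infty(B)}<1$ for some $\sigma\in\Sa$. This open set is the part of the rigid zone that can carry its load with a margin. By taking a convex series we find a single admissible stress whose modulus is bounded away from $1$ on each compact subset of $U$.

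\begin{prop}\label{prop:unif}
\emph{(i)} We have $u\in C^1(\Omega)$, and $\nabla u_\eps\to\nabla u$ locally uniformly in $\Omega$.

\emph{(ii)} On each compact subset of $U$ there is $C$ independent of $\eps$ with
\begin{equation}\label{eq:twobounds}
\int_0^{t}\sqrt{s\phi'(s)}\dd s\le C\qquad\text{and}\qquad t\le C\eps^{-1/3}.
\end{equation}

\emph{(iii)} The stresses $\sigma_\eps$ are bounded in $H^1_{\rm loc}(U)$, and they are bounded and equicontinuous on compact subsets of $U$.
\end{prop}
\begin{proof}
We use Lebesgue's classical inequality for continuous $g\in H^1(B_{r'})$,
\begin{equation}\label{eq:leb}
\int_r^{r'}\Big(\osc_{\partial B_s}g\Big)^2\frac{\dd s}s\le2\pi\int_{B_{r'}}|\nabla g|^2.
\end{equation}

(i) Multiply the first inequality in \eqref{eq:cacc} by $\eps$ and use $a'\ge\eps$. Since $\eps E$ is bounded, $D^2u_\eps$ is bounded in $L^2_{\rm loc}(\Omega)$. By \eqref{eq:hull} and \eqref{eq:leb} the gradients $\nabla u_\eps$ are locally equicontinuous, and they converge in $L^2$ by \eqref{eq:energy}.

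(ii) If $|\sigma|\le1-\delta$ on $B_{3r}$, then $p=0$ there and \eqref{eq:energy} gives $E\le\Lambda|\Omega|/\delta$. So $I_\eps(t)$ is bounded on $B_r$. The two bounds follow from $a'\ge\phi'$ and $a'\ge\eps$, respectively.

(iii) The bounds follow from \eqref{eq:cacc}, the bound on $E$, and (ii). Given a small $\delta>0$, \eqref{eq:leb} provides around each point of the compact set a circle on which $\sigma_\eps$ oscillates by at most $\delta^2$. Its radius is bounded below independently of the point and of $\eps$. If $|\sigma_\eps|\le2\delta$ on the circle, the same holds inside by \eqref{eq:hull}. Otherwise, on the circle $\nabla v$ makes an angle at most $\delta$ with a fixed direction, and $t_1\le t\le t_2$ with $a(t_2)-a(t_1)\le\delta^2$. By \eqref{eq:hull}, inside the circle the same angle bound holds and $t_1\cos\delta\le t\le t_2$. Since $a(t_1\cos\delta)\ge a(t_1)\cos\delta$ by concavity, the oscillation of $\sigma_\eps$ inside is at most $C\delta$.
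\end{proof}

\subsection{Nondegenerate flows}
By the continuity of $\nabla u$, which is known in greater generality \cite{Tsu}, the set $Y$ is open and $U\subset R^\circ$. The \emph{yield surface} is $\Gamma:=\Omega\cap\partial Y$. We call a duct flow \emph{nondegenerate} if
\[R\subset\overline{R^\circ}\qquad\text{and}\qquad U=R^\circ.\]
Both conditions concern only the exact flow. The first excludes rigid zones of zero thickness. The next proposition, which serves only to interpret the definition, shows that the second fails only if a rigid zone is about to break along a circular arc. These arcs are analogous to the divergence lines of constant mean curvature graphs \cite{Maz}.

\begin{prop}\label{prop:arcs}
Every $x_0\in R^\circ\setminus U$ is the midpoint of an arc in $R^\circ$ of constant curvature $f$, across which the flux of every admissible stress equals the length of the arc.
\end{prop}
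\begin{proof}
Let $B(x_0,3\ell)\subset R$ with $\ell<1$, and let $\sigma=\sum_{j\ge1}2^{-j}\sigma^j$ with $(\sigma^j)$ dense in $\Sa$. In this disc $(\sigma+fx/2)^\perp=-\nabla\chi$ with $\chi$ Lipschitz. The flux across a Lipschitz curve $\gamma:[-\ell,\ell]\to B(x_0,3\ell)$ is
\[F(\gamma):=\chi(\gamma(\ell))-\chi(\gamma(-\ell))-\frac f2\int\gamma\cdot\gamma'^\perp,\]
and mollifying $\sigma$ shows that $F(\gamma)\le\len(\gamma)$.

Let $\delta<\ell$ and $B_\delta=B(x_0,\delta)$. The fields that equal $\sigma$ on $Y$, and have modulus at most $1$ on $R$ and at most $1-\delta$ on $B_\delta$, form a weakly compact convex set. It does not meet $\sigma+V^\perp$, because $x_0\notin U$. Strict separation and density give $g\in C_c^\infty(\Omega)$ with
\[\int_R\big(|\nabla g|-\sigma\cdot\nabla g\big)<\delta\int_{B_\delta}|\nabla g|.\]
Put $\nu=\nabla g/|\nabla g|$. Almost every level set of $g$ is a finite union of smooth closed curves, on whose subarcs in the disc $F$ is the integral of $\sigma\cdot\nu$. By the coarea formula, one such curve $\Sigma$ satisfies $\int_{\Sigma\cap R}(1-\sigma\cdot\nu)<\delta\len(\Sigma\cap B_\delta)$. Parametrize it periodically by arclength, and average over the pieces of length $2\ell$ with midpoint in $B_\delta$. One of them has $F\ge2\ell(1-\delta)$.

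As $\delta\to0$, a subsequence of these pieces converges uniformly to a $1$-Lipschitz curve $\gamma$ with $\gamma(0)=x_0$ and $F(\gamma)=2\ell$. So $\gamma$ has unit speed and minimizes $\len-F$ among curves in the disc with the same endpoints. The first variation gives $\gamma''=f\gamma'^\perp$. Finally, each $\sigma^j$ must have flux $2\ell$ across $\gamma$. By density so does every admissible stress, since the stream functions are uniformly Lipschitz.
\end{proof}

\section{Geometric convergence of yield surfaces}
Fix numbers $\eta_\eps\ge0$ with $\eta_\eps\to0$, and define the computed yield surface by
\[\Gamma_\eps:=\{x\in\Omega:|\sigma_\eps(x)|=1+\eta_\eps\}.\]
The usual choice is $\eta_\eps=0$.

\begin{theorem}\label{thm:main}
The convergence
\begin{equation}\label{eq:haus}
d_H\big(\Gamma_\eps\cup\partial\Omega,\ \Gamma\cup\partial\Omega\big)\xrightarrow[\eps\to0]{}0
\end{equation}
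holds for every nondegenerate duct flow if and only if $\phi$ and $\eta_\eps$ satisfy \eqref{eq:criterion}.
\end{theorem}

Necessity is proved in Section \ref{sec:counter}. Sufficiency rests on the next lemma, which does not require nondegeneracy.

\begin{lemma}[Separation]\label{lem:sep}
Assume \eqref{eq:criterion}. On any compact subset of $Y$ we have $|\sigma_\eps|>1+\eta_\eps$ for small $\eps$, and on any compact subset of $U$ we have $|\sigma_\eps|<1+\eta_\eps$ for small $\eps$.
\end{lemma}
\begin{proof}
In $Y$, Proposition \ref{prop:unif}(i) shows that $|\sigma_\eps|\to1+|\nabla u|$ locally uniformly. In $U$, the second bound in \eqref{eq:twobounds} gives $|\sigma_\eps|\le1+C\eps^{2/3}$, which suffices if $\eps^{-2/3}\eta_\eps\to\infty$.

For the other case, concavity gives $1-\phi(s)\le\sum_{j\ge0}2^js\,\phi'(2^js)$. Taking square roots term by term and integrating,
\[\int_0^\infty\sqrt{1-\phi(s)}\dd s\le2\int_0^\infty\sqrt{s\phi'(s)}\dd s.\]
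If the left side is infinite, then $\phi<1$, and the first bound in \eqref{eq:twobounds} gives $t\le T$ with $T$ independent of $\eps$. Hence $|\sigma_\eps|\le\eps T+\phi(T)<1$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
By nondegeneracy, $\Omega\setminus\Gamma=Y\cup U$ and $\Gamma\subset\overline Y\cap\overline U$. Let $\delta>0$. The points of $\Omega$ at distance at least $\delta$ from $\Gamma\cup\partial\Omega$ form a compact subset of $Y\cup U$, which $\Gamma_\eps$ avoids for small $\eps$ by Lemma \ref{lem:sep}.

Conversely, cover $\{x\in\Gamma:d(x,\partial\Omega)\ge2\delta\}$ by finitely many discs of radius $\delta$ centred on this set. Each disc contains a point of $Y$ and a point of $U$. By Lemma \ref{lem:sep} and continuity of $\sigma_\eps$, the segment between them meets $\Gamma_\eps$ for small $\eps$. So the distance in \eqref{eq:haus} is eventually at most $2\delta$.
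\end{proof}

\subsection{Plugs surrounded by yielded fluid}
In some rigid zones \eqref{eq:criterion} is not needed. We call an open set $P\subset U$ a \emph{floating plug} if $\overline P$ lies in a simply connected open set $O\subset\Omega$, and $\partial P$ lies in the closure of a single component of $Y\cap O$. In this subsection we assume that $\phi<1$ and $\phi\in C^\infty(0,\infty)$, as in the Papanastasiou model.

By Lemma \ref{lem:energy} and Proposition \ref{prop:unif}, every sequence $\eps\to0$ has a subsequence along which $\sigma_\eps$ converges, locally uniformly in $U$, to some $\bar\sigma\in\Sa$. Let $Z:=\{x\in U:|\bar\sigma(x)|=1\}$. We study this set with an argument modelled on Bony's propagation of maxima \cite{Bon}.

\begin{lemma}[Tangency]\label{lem:tang}
If $g$ is smooth and $g|_Z$ has a local maximum at $x_0\in Z$, then $\nabla g(x_0)\cdot\bar\sigma(x_0)^\perp=0$.
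\end{lemma}
\begin{proof}
Near $x_0$ and for small $\eps$ we have $t>0$, so $v$ is smooth there by Schauder theory. Set
\[w=1/t,\qquad n=w\nabla v,\qquad\tau=n^\perp,\qquad\kappa=\dv n,\qquad G(t)=t^2a'(t).\]
Subscripts denote components of $\nabla w$ and $D^2w$ in the frame $(n,\tau)$. From $\curl(tn)=0$ we get $\partial_nn=-tw_\tau\tau$ and $\dv\tau=tw_\tau$. Therefore
\[\partial_n(w_n)=w_{nn}-tw_\tau^2,\qquad\partial_n\kappa=\dv(\partial_nn)-\kappa^2=-t(w_{\tau\tau}-\kappa w_n)-\kappa^2.\]
Equation \eqref{eq:pde} reads $a\kappa=-f+Gw_n$. Differentiating it along $n$ and multiplying by $w$ gives
\[a\,w_{\tau\tau}+ta'w_{nn}=(a-ta')\kappa w_n-a\kappa^2w+tG'w_n^2+Gw_\tau^2.\]
Now $0\le a-ta'\le a$ and $tG'\le2G$ by concavity. Also $G\le4\Lambda+\eps t^2\le4\Lambda+1$ for small $\eps$, by \eqref{eq:concave} and \eqref{eq:twobounds}. We obtain
\begin{equation}\label{eq:w}
a\,w_{\tau\tau}+ta'w_{nn}\le f|\nabla w|+3(4\Lambda+1)|\nabla w|^2,\qquad0\le ta'\le(4\Lambda+1)w.
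\end{equation}
Since $\phi(t)=|\sigma_\eps|-\eps t$, near $x_0$ the functions $w$ converge uniformly to $\bar w:=1/\phi^{-1}(|\bar\sigma|)$. This function is continuous, with the value $0$ exactly on $Z$.

Suppose the claim fails. Subtracting $g(x_0)+|x-x_0|^2$, we may assume that the maximum is strict and equal to zero. Let $\tau_0=\bar\sigma(x_0)^\perp$. For large $\alpha$, the function $h=e^{\alpha g}-1$ satisfies $D^2h\,\tau_0\cdot\tau_0>f|\nabla h|$ at $x_0$. By uniform convergence there are $c>0$ and a small closed disc $B$ around $x_0$ on which, for small $\eps$,
\[a\,h_{\tau\tau}+ta'h_{nn}\ge f|\nabla h|+c.\]
As $h<0$ on $Z\cap\partial B$, for every small $\lambda>0$ the function $\bar w-\lambda h$ is positive on $\partial B$. It vanishes at $x_0$, so for small $\eps$ the minimum of $w-\lambda h$ over $B$ is interior. At the minimum point \eqref{eq:w} gives $c\lambda\le3(4\Lambda+1)\lambda^2\max_B|\nabla h|^2$, which is false for small $\lambda$.
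\end{proof}

\begin{theorem}\label{thm:plug}
Let $\phi<1$ be smooth on $(0,\infty)$, and let $P$ be a floating plug of a duct flow. Then on any compact subset of $P$ we have $|\sigma_\eps|<1$ for small $\eps$.
\end{theorem}
\begin{proof}
Otherwise there is a limit $\bar\sigma$ as above with $Z\cap P\ne\emptyset$. Take $\sigma\in\Sa$ with modulus bounded away from $1$ on compact subsets of $U$. In $O$ we can write $(\bar\sigma-\sigma)^\perp=\nabla\chi$ with $\chi$ locally Lipschitz. Since $\bar\sigma=\sigma$ on $Y$, we may assume that $\chi=0$ on $\partial P$.

The set $(Z\cap P)\cup\partial P$ is compact, so one of the functions $\pm\chi$ attains its maximum over $Z\cap P$ at some $x_0\in Z\cap P$. Let $\chi_j$ be mollifications of $\chi$. With the same sign, the restrictions to $Z$ of $\pm\chi_j-|x-x_0|^2$ have local maxima at points $x_j\to x_0$. Lemma \ref{lem:tang} gives $\nabla\chi_j(x_j)\cdot\bar\sigma(x_j)^\perp\to0$. But $\bar\sigma$ is continuous near $x_0$, so for a small disc $B$ around this point
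\[\liminf_{j\to\infty}\nabla\chi_j(x_j)\cdot\bar\sigma(x_j)^\perp\ge1-\|\sigma\|_{L^\infty(B)}>0.\qedhere\]
\end{proof}

\section{Spurious yield surfaces in a fluid at rest}\label{sec:counter}
In this section we assume that
\begin{equation}\label{eq:fast}
\int_0^\infty\sqrt{1-\phi(s)}\dd s<\infty.
\end{equation}
Then $\Psi$ is bounded and, since the integrand is monotone, $s^2(1-\phi(s))\to0$ as $s\to\infty$. The duct is a circular pipe containing a thin rod, whose nonconvex section is a multiple of
\[K_0:=\{x\in\R^2:x_1^2+(x_2-x_1^2)^2\le1\}.\]

\begin{theorem}\label{thm:counter}
Assume \eqref{eq:fast}, and let $A>0$ and $f_0\in(0,1)$. If $\lambda>0$ is small enough, the duct flow in $\Omega=B(0,1)\setminus\lambda K_0$ with $u_0=0$ has the following properties for every $f\in[f_0,1]$.

\emph{(i)} We have $u=0$ and $U=\Omega$. In particular the flow is nondegenerate and $\Gamma=\emptyset$.

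\emph{(ii)} There is a circular arc $\gamma\subset\Omega$ of radius $1/f$, each point of which is the limit as $\eps\to0$ of points $x_\eps$ with $|\sigma_\eps(x_\eps)|\ge1+A\eps^{2/3}$.
\end{theorem}

The mechanism is that a thin rod cannot hold back the regularized fluid, whereas the fluid in its groove is trapped. The resulting difference in $v$ is concentrated in a layer of width $O(\eps^{1/3})$ across the mouth of the groove.

The substitution $v\mapsto fv(\cdot/f)$ replaces $(\Omega,f)$ by $(f\Omega,1)$ and preserves $\eps$ and the values of the stress. We therefore state the two lemmas needed for the proof with $f=1$.

\subsection{Barriers around the rod and along an arc}
Set
\[H:=\phi^{-1}(1/2),\qquad M:=\frac{f_0^2}{32(1+\phi'(0))}.\]

\begin{lemma}[Slip]\label{lem:slip}
There is $\delta_0(\phi,f_0)>0$ with the following property. Let $\delta\le\delta_0$, let $K\subset B(0,\delta)$ be the closure of a smooth domain, and let $\Omega=B(0,r_0)\setminus K$ with $r_0\in[f_0,1]$. If $f=1$, $u_0=0$ and $\eps$ is small, then
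\[0\le v\le H\ \text{ in }\Omega,\qquad v\ge M\ \text{ on }\partial B(0,4\delta).\]
\end{lemma}
\begin{proof}
Viewing \eqref{eq:pde} as a linear equation with coefficient $a(t)/t$, we have $v\in C(\overline\Omega)$ by \cite[Thm.~8.30]{GT}. Comparison with $0$ and with the solution $\int_{|x|}^1a^{-1}(r/2)\dd r$ gives $0\le v\le H$.

Extend $a$ as an odd function. The radial solution $\psi$ in $\{\delta<|x|<f_0\}$ with zero boundary values satisfies $\psi'(r)=a^{-1}(c/r-r/2)$ for some constant $c$. By comparison, $\psi\le v\le H$. If $c>2\delta$, then $c/r-r/2\ge7/6$ on $(\delta,3\delta/2)$, so $\psi(3\delta/2)\ge\delta/(12\eps)$. This is impossible for small $\eps$, and hence $c\le2\delta$.

If $\delta\le f_0^2/32$, it follows that $c/r-r/2\le-f_0/8$ on $(f_0/2,f_0)$. Since $a(s)\le(1+\phi'(0))s$ for $s\ge0$, we get $\psi(f_0/2)\ge2M$. Moreover $\psi'\le H$ for $r\ge4\delta$, and $\psi'\le0$ for $r\ge2\sqrt\delta$. So $\psi(4\delta)\ge2M-2H\sqrt\delta\ge M$ for small $\delta$.
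\end{proof}

\begin{lemma}[Barrier]\label{lem:barrier}
Assume \eqref{eq:fast} and let $c_0>0$. There is $r_1>0$ with the following property. For an open unit disc $D$ and $x_*\in\partial D$, there is a smooth function $\rho$ on $\overline B(x_*,r_1)$ with $1/2\le|\nabla\rho|\le2$, which is positive in $D$ and negative outside $\overline D$. For small $\eps$, and with
\[N:=c_0\eps^{-1/3},\qquad s_0:=1/N,\qquad s_1:=(1+H)/N,\]
there is a $C^{1,1}$ function $\beta:[s_0,2r_1]\to[0,\infty)$ such that $\beta(s_0)\ge H$, $\beta(s_1)\le M/4$, and
\begin{align*}
\dv\A\big(\nabla[-\beta(\rho)]\big)&\ge-1\quad\text{in }\{\rho>s_0\},\\
\dv\A\big(\nabla[\beta(-\rho)]\big)&\le-1\quad\text{in }\{\rho<-s_0\}.
\end{align*}
\end{lemma}
\begin{proof}
Let $m(T):=1-\phi(T/4)$, and choose $k\ge1$ so that
\begin{equation}\label{eq:k}
\frac{12}{\sqrt k}\Big(\int_0^\infty\sqrt{m(T)}\dd T+c_0^{3/2}\Big)\le\frac M4.
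\end{equation}
Take coordinates in which $x_*=0$ and $D=B((0,1),1)$. By the implicit function theorem, the equation
\[x_2=\rho+\frac{(1-k\rho)x_1^2}{1+\sqrt{1-(1-k\rho)^2x_1^2}}\]
defines a smooth function $\rho$ near $0$ with $\rho(0)=0$ and $\nabla\rho(0)=(0,1)$. Its level sets are circular arcs of curvature $1-k\rho$, and the zero level lies on $\partial D$. Thus $n=\nabla\rho/|\nabla\rho|$ satisfies
\begin{equation}\label{eq:curv}
\dv n=-1+k\rho.
\end{equation}
We take $r_1<1/k$ so small that $1/2\le|\nabla\rho|\le2$ and $|D^2\rho|\le L$ on $\overline B(0,r_1)$, with $L=L(k)$.

Next we construct the slope of the profile. For $T\in[0,N]$ let
\[S(T):=\Big(s_1^2+\frac{128}k\big(m(T)-m(N)+\eps(N-T)\big)\Big)^{1/2}.\]
This function is decreasing and bi-Lipschitz, with $S(N)=s_1$ and $S(0)>2r_1$ for small $\eps$. Let $T(s)$ be its inverse on $[s_1,2r_1]$, set $T(s)=N$ on $[s_0,s_1]$, and define $\beta(s):=\int_s^{2r_1}T$. Then $\beta(s_0)\ge N(s_1-s_0)=H$. By Fubini's theorem and \eqref{eq:k},
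\[\beta(s_1)\le\int_0^N\big(S(T)-s_1\big)\dd T\le\frac{12}{\sqrt k}\int_0^N\big(\sqrt{m(T)}+\sqrt{\eps N}\big)\dd T\le\frac M4.\]
For small $\eps$ we have $m(N)\le N^{-2}$, by \eqref{eq:fast}. Also $\eps N=c_0^3N^{-2}$. The identity $S(T(s))^2=s^2$ on $[s_1,2r_1]$ and its derivative then give
\begin{equation}\label{eq:T}
m(T)\le2ks^2,\qquad\eps T\le c_0^3s^2,\qquad\big(\eps+\phi'(T/4)\big)|T'|\le\frac{ks}{16}
\end{equation}
for a.e.\ $s$. These bounds also hold on $[s_0,s_1]$, where $T=N$.

Both barriers have gradient $T(s)\nabla\rho$, where $s=|\rho|$. Its modulus $\theta$ lies in $[T/2,2T]$ and satisfies $|\nabla\theta|\le4|T'|+LT$. By \eqref{eq:concave}, $T\phi'(T/2)\le4m(T)$. Hence \eqref{eq:T} yields, almost everywhere,
\begin{align*}
|\nabla[a(\theta)]|&\le\big(\eps+\phi'(T/2)\big)\big(4|T'|+LT\big)\le\frac{ks}4+Cs^2,\\
|a(\theta)-1|&\le2\eps T+m(T)\le Cs^2,
\end{align*}
with $C$ depending only on $k$ and $c_0$. The field $a(\theta)n$ is Lipschitz, and by \eqref{eq:curv}
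\[\big|\dv(a(\theta)n)+1-k\rho\big|\le\frac{k|\rho|}4+C'\rho^2,\qquad C'=C'(k,c_0).\]
After reducing $r_1$ independently of $\eps$, the function $\dv(a(\theta)n)+1$ has the sign of $\rho$. This gives both differential inequalities.
\end{proof}

\subsection{The counterexample and its consequences}
\begin{proof}[Proof of Theorem \ref{thm:counter}]
The pair $p=0$, $\sigma=-fx/2$ satisfies \eqref{eq:bingham} with $|\sigma|\le1/2$, which proves (i).

For (ii), let $c_0=16A(1+H)/M$ and take $r_1$ from Lemma \ref{lem:barrier}. We require $\lambda<1$ and $\delta:=2\lambda\le\min(\delta_0,r_1/5)$. After rescaling to unit pressure gradient, the domain is $B(0,f)\setminus K$ with $K=f\lambda K_0$.

We first describe the groove. Let $\ell=1/(f\lambda)>1$. The upper boundary of $K_0$ is the graph of $y(x_1)=x_1^2+\sqrt{1-x_1^2}$. The even function $y(x_1)+\sqrt{\ell^2-x_1^2}$ has a strict local minimum at $0$. Let $c$ be its maximum on $[-1,1]$, and $b$ its smallest positive maximum point. Then $B((0,c),\ell)$ is disjoint from $K_0$, and these two sets enclose
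\[Q_0:=\Big\{|x_1|<b,\ y(x_1)<x_2<c-\sqrt{\ell^2-x_1^2}\Big\}.\]
Both $K_0$ and $\overline{Q_0}$ lie in $B(0,2)$. Multiplying by $f\lambda$, we obtain a unit disc $D$ disjoint from $K$ and an open set $Q$ disjoint from $K\cup\overline D$. They satisfy $K\cup\overline Q\subset B(0,\delta)$ and $\partial Q\subset K\cup\gamma$, where $\gamma\subset\partial D$ is the open upper arc of $Q$. We apply Lemma \ref{lem:barrier} at a point $x_*\in\gamma$, so that $\rho$ is defined on $\overline B(0,4\delta)$, and we use the bounds of Lemma \ref{lem:slip}. These imply in particular that $M\le H$.

The set $B(0,4\delta)\cap\{\rho>s_0\}$ lies in $D$, so it avoids $K$. On $\partial B(0,4\delta)$ we have $v\ge M$, and on $\{\rho=s_0\}$ we have $M-\beta(\rho)\le M-H\le0\le v$. By comparison $v\ge M-\beta(\rho)$ in this set. Hence
\[v\ge3M/4\quad\text{on }B(0,4\delta)\cap\{\rho=s_1\}.\]
The boundary of $Q\cap\{\rho<-s_0\}$ consists of points of $\partial K$, where $v=0$, and points with $\rho=-s_0$, where $v\le H\le\beta(s_0)$. By comparison $v\le\beta(-\rho)$ in this set. Hence
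\[v\le M/4\quad\text{on }Q\cap\{\rho=-s_1\}.\]

Fix $x\in\gamma$. Near $x$ the set $Q$ coincides with $\{\rho<0\}$. For small $\eps$, the gradient line of $\rho$ through $x$ joins the two level sets above, and this piece has length at most $4s_1$. It therefore contains a point $x_\eps$ with
\[|\nabla v(x_\eps)|\ge\frac M{8s_1}=2A\eps^{-1/3}.\]
Since $1-\phi(s)=o(s^{-2})$, we conclude that $|\sigma_\eps(x_\eps)|\ge1+2A\eps^{2/3}-o(\eps^{2/3})$.
\end{proof}

In this example, Theorem \ref{thm:stress}(i) and Proposition \ref{prop:unif}(iii) show that $\sigma_\eps\to\sigma^*$ locally uniformly in $\Omega$. In particular $|\sigma^*|=1$ on $\gamma$.

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
If \eqref{eq:criterion} fails, then \eqref{eq:fast} holds and there is $A$ with $\eta_\eps<A\eps^{2/3}$ along a sequence $\eps\to0$. Take the flow of Theorem \ref{thm:counter} for this $A$. Since $\int_\Omega\Psi(\sigma^*)\le\int_\Omega\Psi(-fx/2)$, there is $y\in\Omega$ with $|\sigma^*(y)|<1$. Choose a connected compact subset of $\Omega$ containing $y$ and a neighbourhood of a point of $\gamma$. Far along the sequence, $|\sigma_\eps|$ takes values on both sides of $1+\eta_\eps$ on this set, which therefore meets $\Gamma_\eps$. As $\Gamma=\emptyset$, \eqref{eq:haus} fails.
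\end{proof}

\begin{remark}
For the Papanastasiou model, Theorem \ref{thm:stress}(ii) shows that every neighbourhood of a point of $\gamma$ eventually contains points with $|\sigma_\eps|\le1$. So the contours $\{|\sigma_\eps|=1\}$ accumulate on the whole arc $\gamma$, although the area of the spuriously yielded zone tends to zero.
\end{remark}

For the bi-viscosity model even this area does not vanish.

\begin{cor}\label{cor:bi}
If $\phi(t)=\min(t,1)$, the flows of Theorem \ref{thm:counter} satisfy
\[\liminf_{\eps\to0}\big|\{|\sigma_\eps|>1\}\big|>0.\]
\end{cor}
\begin{proof}
The set $\{|\sigma_\eps|\le1\}$ is contained in the open set $\{t<1\}$, where $\sigma_\eps=(1+\eps)\nabla v$ has zero curl. By Proposition \ref{prop:unif}(iii), $\curl\sigma_\eps$ is bounded in $L^2_{\rm loc}(\Omega)$. If the claim failed, it would tend to zero in $L^1_{\rm loc}$ along a sequence. Then $\curl\sigma^*=0$ and $\dv\sigma^*=-f$, so the components of $\sigma^*$ would be harmonic. Since $|\sigma^*|\le1$ with equality on $\gamma$, the strong maximum principle would make $\sigma^*$ constant. This contradicts $f>0$.
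\end{proof}

\end{document}
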